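\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{IntroRems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\Tate}{{\mathrm{Tate}}}
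\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\trdim}{\operatorname{tr.dim}}

\begin{document}

\title{A short proof of the convergence of the slice tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem that, over a perfect field of finite cohomological dimension, the slice filtration on the homotopy sheaves of a finite motivic spectrum terminates at each stalk. The argument uses only the zeroth slice and open subsets of the affine line. It factors a homotopy class as an element of a divisible group followed by an element of a torsion group, without computing either factor. It applies to all cohomologically finite spectra, recovers Levine's explicit bound, and does not invert the characteristic.
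\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the convergence of Voevodsky's slice tower in the motivic stable homotopy category $\SH(k)$ of a perfect field $k$. Our notation is explained in \S\ref{sec:Background} and \S\ref{sec:Slice}.

An object $\sE$ of $\SH(k)$ has a tower of effective covers
\[
\ldots\to f_{n+1}\sE\to f_n\sE\to\ldots\to\sE,
\]
which filters its bi-graded homotopy sheaves by the subsheaves
\[
\Fil^n_\Tate\Pi_{r,q}\sE:=\im(\Pi_{r,q}f_n\sE\to\Pi_{r,q}\sE).
\]
Call $\sE$ {\em finite} if it lies in $\SH_\fin(k)$, the smallest thick subcategory containing all Tate twists of suspension spectra of smooth projective $k$-schemes. Voevodsky \cite[conjecture 13]{VoevOpen} conjectured that for finite $\sE$ the filtration on each $\Pi_{r,q}f_M\sE$ is separated. Kriz observed that this fails for odd Moore spectra over $\R$ (see the introduction of \cite{LevineConv}). Under a hypothesis on $k$, however, much more is true.

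\begin{IntroThm}\label{IntroThm:Main}
Suppose that the perfect field $k$ has finite cohomological dimension. Given $\sE\in\SH_\fin(k)$ and integers $r,q$ and $d\ge0$, there is an integer $n_0$ such that
\[
(\Fil^n_\Tate\Pi_{r,q}f_M\sE)_x=0\quad\text{and}\quad(\Fil^n_\Tate\Pi_{r,q}\sE)_x=0
\]
for all $n\ge n_0$, all $M\in\Z$ and all points $x$ of smooth $k$-schemes of dimension at most $d$. These sheaves also vanish on every field extension of $k$ of transcendence dimension at most $d$.
\end{IntroThm}

With the exponential characteristic inverted, this is due to Levine \cite[theorems 4 and 7.3]{LevineConv}. Theorem~\ref{thm:Main} below is the general form, for cohomologically finite spectra and with an explicit $n_0$.

Levine models $f_n$ by cohomology with supports of codimension $n$ in algebraic simplices. He controls the simplicial filtration of this model by restricting to the generic points of the supports. He then identifies the image of its lowest layer with a group generated by transfers of multiples of Milnor-Witt symbols \cite[theorem 5.3]{LevineConv}, a step that requires reworking the computations of his earlier paper \cite{LevineGW}. Bachmann, Elmanto and {\O}stv{\ae}r \cite[\S5]{BEO} extend this method to fields of finite virtual cohomological dimension. Bachmann, Engelmann and Mattis \cite[appendix D]{BEM} adapt it to imperfect extensions of $k$ and to torsion at the characteristic. We know of no earlier proof of the general theorem along other lines.

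Our proof bypasses both the analysis of supports and the computation with symbols and transfers. Here is the idea in characteristic zero. After a shift, and for $n$ large, $\sG=f_n\sE$ is connective and torsion. Take a class $x\in\Pi_{r,q}\sG(F)$, with $F$ a field and $q$ much smaller than $n$. Since the $q$th slice of $\sG$ vanishes, an induction on $r$ lets us write $x=z(1)-z(0)$ for a class $z$ on an open subset $U$ of $\A^1_F$. The points $0$ and $1$ are homotopic in $\A^1_F$, so their difference lifts to the fiber of $U_+\to\A^1_{F+}$. This fiber is $\G_m\wedge Z_+$, with $Z$ finite over $F$. Repeating the construction over $Z$, we obtain after $m$ steps a factorization of $x$ as
\[
\mS_F\xrightarrow{\ \varphi\ }\G_m^{\wedge m}\wedge Z'_+\xrightarrow{\ \psi\ }\Sigma^{-r}_{S^1}\Sigma^{-q}_{\G_m}\sG_F,
\]
with $Z'$ still finite over $F$. There is no need to know what $\varphi$ is. It lies in the group $K^{MW}_m(Z')$, which is divisible once $m$ exceeds the cohomological dimension of $F$. As $\psi$ has finite order, $x=0$.

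\begin{IntroRems}
1. Two deep results are used, and both are used in \cite{LevineConv} as well. One is the norm residue theorem. The other is the description of slices in \cite{LevineHC}, of which we need only the formula for the zeroth slice evaluated at a field. That formula holds also over $\R$, where convergence fails. No result of \cite{LevineGW} or \cite{LevineConv} is assumed.

2. From \cite{LevineConv} we take the idea of playing torsion against divisibility, the induction on $r$ with growing transcendence dimension, the rational argument of \S\ref{sec:Finite}, and the reduction to infinite base fields. Maps from a sphere to twists of closed points already occur in \cite{LevineGW}, where they are computed explicitly. The use of the zeroth slice formula as a test for effectivity follows Bachmann and Fasel \cite{BF}. What we contribute is the factorization argument of \S\ref{sec:Factor}. In view of \cite{BEM}, we do not claim the statement at the characteristic as new.
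\end{IntroRems}

We fix notation and list the standard results we need in \S\ref{sec:Background}, and do the same for the slice tower in \S\ref{sec:Slice}. The factorization is constructed in \S\ref{sec:Factor}, and the divisibility of Milnor-Witt $K$-groups is proved in \S\ref{sec:Div}. In \S\ref{sec:Finite} we check that finite spectra are cohomologically finite, and \S\ref{sec:Finale} completes the proof. An appendix deals with finite base fields.

\section{Background and notation}\label{sec:Background}

Throughout, $k$ is a perfect field and $\Sm/k$ is the category of smooth $k$-schemes of finite type. A {\em function field} is a finitely generated extension of $k$. All schemes are noetherian of finite dimension.

For a scheme $S$ we have the motivic stable homotopy category $\SH(S)$, with sphere spectrum $\mS_S$ and morphism groups $[-,-]_S$. We write $X_+$ for the suspension spectrum of a smooth $S$-scheme $X$, and we abbreviate
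\[
\sE\{q\}[a]:=\Sigma^a_{S^1}\Sigma^q_{\G_m}\sE.
\]

Take $\sG\in\SH(k)$. For a $k$-scheme $S$, let $\sG_S$ be the pull-back of $\sG$ to $S$, and let $\sG_q(S)$ be the spectrum of maps from $\mS_S\{q\}$ to $\sG_S$. If $X$ is smooth over an extension $F$ of $k$, then
\[
\pi_a\sG_q(X)=[X_+\{q\}[a],\sG_F]_F.
\]
The functor $\pi_a\sG_q$ is {\em continuous}: it turns cofiltered limits of schemes with affine transition maps into colimits \cite[appendix C]{HoyoisTrace}. The homotopy sheaf $\Pi_{a,q}\sG$ is the Nisnevich sheaf on $\Sm/k$ associated to $\pi_a\sG_q$; this is the indexing of \cite{LevineConv}. Its value on a field $F\supset k$ is
\[
\Pi_{a,q}\sG(F)=\pi_a\sG_q(F)=[\mS_F\{q\}[a],\sG_F]_F.
\]

We call $\sG$ {\em connective} if $\Pi_{a,q}\sG=0$ for all $a<0$ and all $q$. Let $\sG_\Q$ be the homotopy colimit of $\sG\xrightarrow{2}\sG\xrightarrow{3}\sG\xrightarrow{4}\cdots$. The objects $X_+\{q\}[a]$ are compact, so $\Pi_{a,q}(\sG_\Q)=(\Pi_{a,q}\sG)\otimes\Q$. We call $\sG$ {\em torsion} if $\sG_\Q=0$; all the groups $\Pi_{a,q}\sG(F)$ are then torsion.

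We use the following standard results.

\subsection{Morel's theorems}\label{ss:Morel}
The connective objects form the smallest subcategory of $\SH(k)$ that is closed under homotopy colimits and extensions and contains $X_+\{q\}$ for all $X\in\Sm/k$, $q\in\Z$ (\cite[\S5.2]{MorelLec}, \cite[theorem 2.3]{HoyoisCob}). For a function field $F$ and $m\in\Z$, the group $[\mS_F,\mS_F\{m\}]_F$ is isomorphic to the Milnor-Witt group $K^{MW}_m(F)$ \cite[chapter 6]{MorelA1}.

\subsection{Generic injectivity}\label{ss:Inj}
Suppose $k$ is infinite. Let $S$ be the semi-localization of a smooth affine $k$-scheme at finitely many points. Then a class in $\pi_a\sG_q(S)$ that vanishes at the generic points of $S$ is zero. This is part of the Bloch-Ogus-Gabber theorem, which holds for every homotopy invariant cohomology theory with Nisnevich excision \cite[\S5]{CHK}.

\subsection{Direct images}\label{ss:Six}
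We need a small part of the six functor formalism \cite{Ayoub}, \cite[\S2.4]{CisDeg}. A separated morphism $g$ of finite type gives an adjoint pair $(g_!,g^!)$, compatible with composition and with twists, and $g_!=g_*$ if $g$ is proper. For $g$ smooth, $g^*$ has a left adjoint $g_\#$. If moreover the relative tangent bundle is trivial of rank $e$, then $g_\#\cong g_!\{e\}[e]$. A closed immersion $i$ with open complement $j$ gives the localization triangle $j_\#j^*\to\mathrm{id}\to i_*i^*$.

If $g:\Spec L\to\Spec F$ is a finite extension of function fields and $\sG\in\SH(k)$, there is an isomorphism
\begin{equation}\label{eqn:Purity}
g^!\sG_F\cong\sG_L.
\end{equation}
For $L/F$ separable this holds because $g^!=g^*$. In general it is purity for spectra defined over a perfect field \cite[theorem C.1]{DFJK}. No twist appears, since the virtual tangent bundle of $g$ has rank zero and so vanishes in $K_0(L)$.

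\section{The slice tower}\label{sec:Slice}

An object of $\SH(k)$ is {\em $n$-effective} if it lies in the localizing subcategory generated by the $X_+\{q\}$ with $X\in\Sm/k$ and $q\ge n$. The map $f_n\sE\to\sE$ is the universal map from an $n$-effective object. It therefore induces an isomorphism on $\Pi_{a,q}$ for $q\ge n$, and $f_nf_M\cong f_{\max(n,M)}$.

The next lemma is formal. The argument for its first part is essentially that of \cite[proposition 4]{Bachmann}.

\begin{lem}\label{lem:Cover}
Take $\sE\in\SH(k)$ and $n\in\Z$.\\
1. If $\sE$ is connective, then so is $f_n\sE$.\\
2. If $(\Pi_{a,q}\sE)\otimes\Q=0$ for all $a$ and all $q\ge n$, then $f_n\sE$ is torsion.
\end{lem}

\begin{proof}
We first note that an $n$-effective $\sH$ is zero if $\Pi_{a,q}\sH=0$ for all $a$ and all $q\ge n$. Indeed, Nisnevich descent gives $\sH_q(X)=0$ for $X\in\Sm/k$ and $q\ge n$. So every map from an $n$-effective object to $\sH$ vanishes, including the identity. Taking $\sH=(f_n\sE)_\Q$ proves (2).

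For (1), consider the $t$-structure on $\SH(k)$ generated by the objects $X_+\{q\}$, $q\ge n$ \cite[proposition 1.4.4.11]{Lurie}. It gives a distinguished triangle $\sE'\to\sE\to\sE''$ in which $\sE'$ is built from these objects by homotopy colimits and extensions, and $\Pi_{a,q}\sE''=0$ for $a\ge0$, $q\ge n$. Then $\sE'$ is $n$-effective, and it is connective by \S\ref{ss:Morel}. Hence $\sE''$ is connective, so that $\Pi_{a,q}\sE''=0$ for all $a$ when $q\ge n$. Our first remark now applies to the cone of the induced map $\sE'\to f_n\sE$, and shows that $f_n\sE\cong\sE'$.
\end{proof}

For a function field $F$, let $\hat\Delta^i_F$ be the semi-localization of the algebraic simplex $\Spec F[t_0,\ldots,t_i]/(\sum t_j-1)$ at its $i+1$ vertices. These form a cosimplicial scheme, and each is a scheme of the kind considered in \S\ref{ss:Inj}. We have $\hat\Delta^0_F=\Spec F$, and $\hat\Delta^1_F$ is the limit of the open subsets of $\A^1_F$ containing $0$ and $1$.

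\begin{thm}[Levine \cite{LevineHC}]\label{thm:ZeroSlice}
Suppose $k$ is infinite. If $\sG\in\SH(k)$ is $(q+1)$-effective and $F$ is a function field, then the geometric realization of the simplicial spectrum $\sG_q(\hat\Delta^\bullet_F)$ is zero.
\end{thm}

Indeed, by \cite[theorems 7.1.1 and 9.0.3]{LevineHC}, this realization is the value at $F$ of the zeroth slice of the $1$-effective spectrum $\sG\{-q\}$. See \cite[lemma 4.3]{BF} for this formulation.

\section{Factoring through Artin spectra}\label{sec:Factor}

In this section $k$ is infinite, $F$ is a function field, and $\sG$ is in $\SH(k)$.

\begin{Def}
An {\em Artin spectrum} over $F$ is a finite direct sum of objects $g_*\mS_L\in\SH(F)$, where $g:\Spec L\to\Spec F$ is a finite field extension.
\end{Def}

For $L/F$ separable, $g_*\mS_L$ is just $\Spec L_+$. In general, the two adjoints of $g_*=g_!$ compute the maps into and out of this object: by \S\ref{ss:Morel} and \eqref{eqn:Purity},
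\begin{align}
[\mS_F,g_*\mS_L\{m\}]_F&\cong K^{MW}_m(L),\label{eqn:In}\\
[g_*\mS_L\{q\}[a],\sG_F]_F&\cong\Pi_{a,q}\sG(L).\label{eqn:Out}
\end{align}

\begin{lem}\label{lem:Line}
For each non-empty open $U\subset\A^1_F$, the projection $U_+\to\mS_F$ fits into a distinguished triangle
\[
\sA\{1\}\to U_+\to\mS_F\to\sA\{1\}[1]
\]
with $\sA$ an Artin spectrum over $F$.
\end{lem}

\begin{proof}
Let $j:U\to\A^1_F$ be the inclusion, $i:Z\to\A^1_F$ the reduced complement, and $h:\A^1_F\to\Spec F$ the projection. Apply $h_\#\cong h_!\{1\}[1]$ to the triangle $j_\#\mS_U\to\mS_{\A^1_F}\to i_*\mS_Z$. The three terms become $U_+$, $\A^1_{F+}\cong\mS_F$ and $(hi)_*\mS_Z\{1\}[1]$. As $Z$ is reduced and finite over $F$, $\sA:=(hi)_*\mS_Z$ is an Artin spectrum.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:Step}
Let $r,q$ be integers. Suppose that $\sG$ is $(q+1)$-effective, and that $\Pi_{a,q+1}\sG(K)=0$ for all $a<r$ and all function fields $K\supset F$ with $\trdim_FK\le r-a$. Then every map $x:\mS_F\{q\}[r]\to\sG_F$ factors through $\sA\{q+1\}[r]$ for some Artin spectrum $\sA$ over $F$.
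\end{prop}

\begin{proof}
Put $Y_i=\sG_q(\hat\Delta^i_F)$, so that $x\in\pi_rY_0$. We first show that
\begin{equation}\label{eqn:Degenerate}
\pi_aY_0\to\pi_aY_i\ \text{ is surjective for } i\ge2,\ a=r+1-i.
\end{equation}
Let $K=F(t_1,\ldots,t_j)$ with $0\le j\le i-1=r-a$, and let $U\subset\A^1_K$ be open and non-empty. Lemma~\ref{lem:Line} and \eqref{eqn:Out} give an exact sequence
\[
\pi_a\sG_q(K)\to\pi_a\sG_q(U)\to\bigoplus_\nu\Pi_{a,q+1}\sG(L_\nu)
\]
with each $L_\nu$ finite over $K$. The last term vanishes by hypothesis. Passing to the colimit over $U$, we see that $\pi_a\sG_q(K)\to\pi_a\sG_q(K(t_{j+1}))$ is surjective. Hence so is the composition
\[
\pi_aY_0\to\pi_aY_i\to\pi_a\sG_q(F(t_1,\ldots,t_i)).
\]
The second map is injective by \S\ref{ss:Inj}, and \eqref{eqn:Degenerate} follows.

Now filter the realization $|Y_\bullet|$ by its skeleta $\sk_i$. The group $\pi_{r+1}(\sk_i/\sk_{i-1})$ is the quotient of $\pi_{r+1-i}Y_i$ by the images of the degeneracies, so it vanishes for $i\ge2$ by \eqref{eqn:Degenerate}. Thus $\pi_r\sk_{i-1}\to\pi_r\sk_i$ is injective for $i\ge2$. It follows that $\pi_r\sk_1$ injects into $\pi_r|Y_\bullet|$, which is zero by theorem~\ref{thm:ZeroSlice}. The exact sequence
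\[
\pi_rY_1\xrightarrow{d_0-d_1}\pi_rY_0\to\pi_r\sk_1=0
\]
and continuity then provide an open $U\subset\A^1_F$ containing $0$ and $1$, and a map $z:U_+\{q\}[r]\to\sG_F$, such that
\[
x=z\circ(\iota_1-\iota_0)\{q\}[r].
\]
Here $\iota_0,\iota_1:\mS_F\to U_+$ are given by the points $0$ and $1$. Both are sections of $U_+\to\mS_F$. By lemma~\ref{lem:Line}, their difference factors through $\sA\{1\}$ for an Artin spectrum $\sA$, and so $x$ factors through $\sA\{q+1\}[r]$.
\end{proof}

\begin{cor}\label{cor:Factor}
Let $r,q$ and $m\ge0$ be integers. Suppose that $\sG$ is $(q+m)$-effective, and that $\Pi_{a,q+j}\sG(K)=0$ for $1\le j\le m$, all $a<r$ and all function fields $K\supset F$ with $\trdim_FK\le r-a$. Then every map $x:\mS_F\{q\}[r]\to\sG_F$ factors through $\sA\{q+m\}[r]$ for some Artin spectrum $\sA$ over $F$.
\end{cor}

\begin{proof}
For $m=0$ take $\sA=\mS_F$. For $m>0$, we may assume by induction that $x$ factors through a finite sum of maps $y:g_*\mS_L\{q+m-1\}[r]\to\sG_F$, and it suffices to factor each $y$. The adjoint of $y$ is a map
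\[
\mS_L\{q+m-1\}[r]\to g^!\sG_F\cong\sG_L.
\]
Since $L$ is finite over $F$, proposition~\ref{prop:Step} applies with $L$ and $q+m-1$ in place of $F$ and $q$. It factors this map through $\sB\{q+m\}[r]$, with $\sB$ an Artin spectrum over $L$. By adjunction $y$ factors through $g_*\sB\{q+m\}[r]$, and $g_*\sB$ is an Artin spectrum over $F$.
\end{proof}

\section{Divisibility in Milnor-Witt $K$-theory}\label{sec:Div}

From now on, $k$ has finite cohomological dimension $D$. The following fact is known (compare the proof of \cite[lemma 7.1]{LevineConv}, and \cite[appendix D]{BEM} for the argument at the characteristic). We include a proof that is valid in all characteristics.

\begin{lem}\label{lem:Div}
Let $L$ be a function field and let $m>D+\trdim_kL$. Then $K^{MW}_m(L)$ is a divisible group.
\end{lem}

\begin{proof}
Let $\ell$ be a prime. If $\ell\ne\Char k$, the norm residue theorem \cite{VBK} gives $K^M_m(L)/\ell\cong H^m(L,\mu_\ell^{\otimes m})$. This group is zero, as $L$ has $\ell$-cohomological dimension at most $D+\trdim_kL$ \cite[II, \S4.2]{Serre}. If $\ell=\Char k$, then $K^M_m(L)/\ell$ embeds in $\Omega^m_L$ \cite[theorem 2.1]{BlochKato}, which is zero because $k$ is perfect and $m>\trdim_kL$. So $K^M_m(L)/\ell=0$ in both cases.

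Write $K_*=K^{MW}_*(L)$. We recall from \cite[\S3.1]{MorelA1} that this ring is generated by symbols $[u]$, $u\in L^\times$, of degree $1$ and a central element $\eta$ of degree $-1$. One has $K_*/\eta=K^M_*(L)$ and $2\eta=-[-1]\eta^2$. For $j\ge1$, the group $K_j$ is generated by products of $j$ symbols. Finally, $K_0=\GW(L)$, with augmentation ideal $I=\eta K_1$.

It follows that $\eta K_{m+1}=IK_m$, that $\eta^mK_m=I^m$, and that $2I\subset I^2$. The vanishing of $K^M_m(L)/\ell$ thus reads
\begin{equation}\label{eqn:Nakayama}
K_m=\ell K_m+IK_m.
\end{equation}
Taking $\ell=2$ and multiplying by $\eta^m$ gives $I^m=2I^m+I^{m+1}=I^{m+1}$. By the Arason-Pfister theorem, $\bigcap_jI^j=0$ (\cite{ArasonPfister}; see \cite[\S6]{EKM} for bilinear forms in any characteristic). Hence $I^m=0$. Iterating \eqref{eqn:Nakayama}, we find $K_m=\ell K_m+I^mK_m=\ell K_m$ for every prime $\ell$.
\end{proof}

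\section{Cohomologically finite spectra}\label{sec:Finite}

\begin{Def}[compare \hbox{\cite[definition 6.1]{LevineConv}}]\label{Def:CohFin}
An object $\sE\in\SH(k)$ is {\em cohomologically finite} if there are integers $c$ and $e$ such that
\begin{enumerate}
\item[(i)] $\Pi_{a,q}\sE=0$ for all $a<c$ and all $q$;
\item[(ii)] $(\Pi_{a,q}\sE)\otimes\Q=0$ for all $q>e$ and all $a$.
\end{enumerate}
\end{Def}

\begin{lem}\label{lem:Finite}
Every $\sE\in\SH_\fin(k)$ is cohomologically finite.
\end{lem}

\begin{proof}
We argue as in \cite[\S6]{LevineConv}. The cohomologically finite objects form a thick subcategory that is stable under twists. We may therefore take $\sE=X_+$, with $X$ smooth, projective and connected, of dimension $e$. Condition (i) holds with $c=0$ by \S\ref{ss:Morel}.

A field of finite cohomological dimension cannot be ordered, so $-1$ is a sum of squares in $k$. The rationalization of $\SH(k)$ is then Voevodsky's category of motives with rational coefficients \cite[corollary 16.2.14, theorem 16.1.4]{CisDeg}. Poincar\'e duality for the motive of $X$ gives
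\[
[U_+\{q\}[a],X_+]_k\otimes\Q\cong H^{2e-q-a}(U\times X,\Q(e-q))
\]
for $U\in\Sm/k$. Motivic cohomology vanishes in negative weights, which proves (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:Finale}

For $r,d\ge0$, set
\[
N(r,d):=\sum_{i=0}^r(D+d+1+i)=(r+1)(D+d)+\tfrac12(r+1)(r+2).
\]
For $0\le a<r$, the number $N(a,d+r-a)$ is the sum of the terms with $i\ge r-a$. These do not include the term $i=0$, so
\begin{equation}\label{eqn:Bound}
N(r,d)\ge(D+d+1)+N(a,d+r-a).
\end{equation}

\begin{prop}\label{prop:Vanishing}
Let $\sG\in\SH(k)$ be $n$-effective, connective and torsion. Take $r,d\ge0$ and $q\in\Z$ with $n\ge q+N(r,d)$. Then $\pi_r\sG_q(S)=0$ whenever $S$ is the semi-localization, at finitely many points, of a smooth affine $k$-scheme of dimension at most $d$.
\end{prop}

\begin{proof}
We assume that $k$ is infinite; appendix~\ref{sec:FiniteFields} deduces the remaining case from this one. We use induction on $r$, for all $d$ and $q$ at once. By \S\ref{ss:Inj}, it suffices to show that $\Pi_{r,q}\sG(F)=0$ for a function field $F$ with $\trdim_kF\le d$.

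Put $m=D+d+1$. We check the hypotheses of corollary~\ref{cor:Factor}. As $N(r,d)\ge m$, the spectrum $\sG$ is $(q+m)$-effective. Take $1\le j\le m$, $a<r$, and a function field $K\supset F$ with $\trdim_FK\le r-a$. If $a<0$, then $\Pi_{a,q+j}\sG(K)=0$ because $\sG$ is connective. If $a\ge0$, this group vanishes by induction, since $\trdim_kK\le d+r-a$ and $n\ge q+j+N(a,d+r-a)$ by \eqref{eqn:Bound}.

Thus each $x\in\Pi_{r,q}\sG(F)$ is a composition
\[
\mS_F\{q\}[r]\xrightarrow{\ \varphi\ }\sA\{q+m\}[r]\xrightarrow{\ \psi\ }\sG_F
\]
with $\sA$ an Artin spectrum over $F$. Since $\sG$ is torsion, \eqref{eqn:Out} shows that $t\psi=0$ for some integer $t>0$. By \eqref{eqn:In} and lemma~\ref{lem:Div}, we can write $\varphi=t\varphi'$. Then $x=(t\psi)\circ\varphi'=0$.
\end{proof}

\begin{thm}\label{thm:Main}
Let $k$ be a perfect field of cohomological dimension $D<\infty$. Let $\sE\in\SH(k)$ be cohomologically finite, with $c$ and $e$ as in definition~\ref{Def:CohFin}. Take integers $r,q,n$ and $d\ge0$. If $r\ge c$, assume that
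\[
n\ge\max\bigl(e+1,\ q+N(r-c,d)\bigr).
\]
Then for every $M\in\Z$, the sheaves
\[
\Pi_{r,q}f_n\sE,\qquad\Fil^n_\Tate\Pi_{r,q}\sE,\qquad\Fil^n_\Tate\Pi_{r,q}f_M\sE
\]
have zero stalk at every point $x$ of every $X\in\Sm/k$ with $\dim X\le d$. They also vanish on every field extension $F$ of $k$ with $\trdim_kF\le d$.
\end{thm}

\begin{proof}
Replacing $\sE$ with $\sE[-c]$, we may assume $c=0$. By lemma~\ref{lem:Cover}(1), $\sG=f_n\sE$ is connective, so $\Pi_{r,q}\sG=0$ if $r<0$. If $r\ge0$, then $n>e$, and $\sG$ is torsion by lemma~\ref{lem:Cover}(2). The stalk $(\Pi_{r,q}\sG)_x$ is the colimit of the groups $\pi_r\sG_q(\Spec\sO_{V,v})$ over the Nisnevich neighborhoods $(V,v)$ of $x$. These groups vanish by proposition~\ref{prop:Vanishing}.

This treats the first sheaf, and the second is a quotient of the first. The third is a quotient of $\Pi_{r,q}f_nf_M\sE\cong\Pi_{r,q}f_{\max(n,M)}\sE$, to which the first case applies. Finally, the value of each sheaf on $F$ is a colimit of its stalks at generic points of smooth $k$-schemes of dimension at most $d$.
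\end{proof}

Together with lemma~\ref{lem:Finite}, this proves theorem~\ref{IntroThm:Main}.

\begin{rem}
In our notation, and for $r\ge c$, the bound given by \cite[theorem 7.3]{LevineConv} and the remark that closes \cite[\S7]{LevineConv} is
\[
n\ge q+N(r-c,d)+\max(0,e-q-D-d).
\]
Since $N(r-c,d)\ge D+d+1$, this condition implies the one in theorem~\ref{thm:Main}.
\end{rem}

\appendix
\section{Finite base fields}\label{sec:FiniteFields}

We prove proposition~\ref{prop:Vanishing} for a finite field $k$, by the usual transfer argument. Take $x\in\pi_r\sG_q(S)$ and a prime $\ell$. Let $k_\ell$ be the union of the extensions of $k$ of $\ell$-power degree. It is an infinite perfect field, and like $k$ it has cohomological dimension one.

Base change preserves homotopy colimits, extensions and objects of the form $X_+\{q\}$. Hence $\sG_{k_\ell}$ is $n$-effective, torsion and, by \S\ref{ss:Morel}, connective. The residue fields of $S$ are finitely generated over $k$, so $S\otimes_kk_\ell\to S$ has finite fibers. Thus $S\otimes_kk_\ell$ is a semi-localization of a smooth affine $k_\ell$-scheme of dimension at most $d$. By the case of an infinite base field, $x$ vanishes on $S\otimes_kk_\ell$. By continuity it vanishes on $S\otimes_kk'$ for some finite extension $k'/k$ whose degree $s$ is a power of $\ell$.

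The composition $\mS_k\to\Spec k'_+\to\mS_k$ of the transfer with the projection is the class $\chi\in\GW(k)$ of the trace form of $k'/k$ \cite[theorem 1.9]{HoyoisTrace}. Therefore $\chi x=0$. Now $\chi$ has rank $s$, and for a finite field the augmentation ideal of $\GW(k)$ has square zero. So $(\chi-s)^2=0$, and
\[
s^2x=(2s-\chi)\chi x=0.
\]
Taking $\ell=2$ and $\ell=3$, we see that $x$ is killed by a power of $2$ and by a power of $3$. Hence $x=0$.\qed

\end{document}
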